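\documentstyle[aps,prl]{revtex}

\begin{document}
\twocolumn

\title{Coherent Creation of Vortices in an Interacting Bose Fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show theoretically that coherent transfer between two internal states can put almost all atoms of a Bose fluid into a vortex of any charge $l$, at any speed. The result holds for the exact $N$-body Schr\"odinger equation with arbitrary spin-independent interactions, and needs no gap in the many-body spectrum. Each transferred atom carries exactly $l\hbar$. For a core of radius $\rho$ in a cloud of radius $R$, the unconverted fraction is $O[(\rho/R)^2\ln(R/\rho)]$, and the energy left in the fluid is at most the Onsager-Feynman vortex energy. These two bounds carry a correction that is uniform in $N$ and vanishes for strong dressing. In two cases we also determine the final wave function.
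\end{abstract}

\pacs{03.75.Lm, 03.75.Mn, 67.85.Fg, 32.80.Qk}

\par
A superfluid turns by forming quantized vortices. The standard many-body picture of a vortex is that of Onsager and Feynman \cite{feynman}. Each atom in the correlated ground state is given the phase $l\theta$, at an energy cost that grows as the logarithm of the size of the system. The first vortex in a dilute condensate was made by Matthews {\it et al.} \cite{matthews}, who followed a proposal of Williams and Holland \cite{williams} and transferred about half of the atoms to a second internal state with $l=1$. This paper gives a version of that process which converts nearly all of the atoms, for any $l$ and any duration. We prove that, whatever the interactions, it does as well in energy as the Onsager-Feynman state.

\par
Many coherent methods are now available. Raman transfer with vortex beams has been proposed \cite{raman,nandi} and realized \cite{ramanexp}, and complete transfer has been found in simulations \cite{nandi}. Magnetic imprinting \cite{leanhardt} can be accelerated by counterdiabatic fields \cite{cdvortex}, and shaped potentials prepare persistent currents and filled vortices \cite{shaped}. The analysis of these methods, like the controllability theorems of \cite{control}, concerns a one-body wave equation. Its derivation from two-component many-body dynamics applies in a dilute scaling limit, with errors that grow with time \cite{olgiati}. Slow driving does not remove the difficulty. The many-body adiabatic theorem of \cite{bachmann} needs a gap, whereas the gap of a large fluid closes, and adiabaticity can then fail \cite{polkovnikov}. A vortex costs only about $\ln(R/\rho)/R^2$ per atom, so even slight heating would exceed its energy. We know of no earlier bound that excludes such heating for a general interacting fluid.

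\par
We obtain one by choosing the path of the internal state so that the Hamiltonian governing the motion of the atoms is {\it linear} in one increasing parameter. Such a ramp, started from the ground state, cannot end at a higher energy than a sudden jump. This monotonicity is known in quantum annealing \cite{callison}. We also use dark states and their gauge fields \cite{dum}, as applied to vortex transfer in \cite{nandi}, and the transitionless term of \cite{berry}. What is new is a vortex path with the required linearity, together with an estimate, uniform in $N$, of the departure from it at finite field strength.

\par
We set $\hbar$ and the atomic mass to one and use cylindrical coordinates $(r,\theta,z)$. The $N$ bosons have internal states $|1\rangle$ and $|2\rangle$, and Hamiltonian
\begin{equation}
H_N=\sum_i \frac{p_i^2}{2}+W({\bf x}_1,\dots,{\bf x}_N).
\end{equation}
The function $W$ contains the trap and the interactions. It is symmetric, independent of the internal state, and invariant under a common rotation about the $z$ axis. We take $W\ge0$, which any stable interaction satisfies after a constant is added. It may be infinite, so that hard walls and hard cores are included. All atoms start in $|1\rangle$, in a real, rotationally invariant ground state $\Phi_0$ of energy $N\epsilon_0$. Let $n(r)$ be its column density, normalized to one, and define the cloud radius by $\pi R^2\max n=1$. Averages of one-atom operators refer to the first atom, and a subscript 0 denotes the initial state. The excitation energy per atom is ${\cal E}=\langle H_N\rangle/N-\epsilon_0$.

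\par
For a charge $l\ge1$ and a core radius $\rho$, put $\xi=r/\rho$ and
\begin{equation}
Z=e^{il\theta}\xi^l(1+\xi^2),\quad m=(1+|Z|^2)^{-1/2},\quad S=mZ .
\end{equation}
The target spinor $\chi_f=(m,S)$ is a vortex in $|2\rangle$ whose core is filled by $|1\rangle$. Let the angle $\tau(t)$ be any continuously differentiable, nondecreasing, concave function with $\tau(0)=0$ and $\tau(T)=\pi/2$. Write $s=\sin^2\tau$ and $\gamma=(1-s|S|^2)^{1/2}$. The path of the internal state is the first column $\chi$ of
\begin{equation}
U=\left(\begin{array}{cc}\gamma&-S^*\sin\tau\\ S\sin\tau&\gamma\end{array}\right).
\end{equation}
For $0\le t\le T$ each atom is subjected to the local field
\begin{eqnarray}
h&=&\Delta(1-\chi\chi^\dagger)+i\dot UU^\dagger+u,\label{drive}\\
u&=&sw-\frac12|\nabla\chi|^2,\qquad w=\frac12|\nabla\chi_f|^2+\frac{m^2}{\rho^2}.\nonumber
\end{eqnarray}
With $\sin\alpha=|S|\sin\tau$, this consists of the light shifts $\Delta\sin^2\alpha+u$ and $\Delta\cos^2\alpha+u$ and the coupling $h_{21}=e^{il\theta}(i\dot\alpha-\Delta\sin\alpha\cos\alpha)$. The constant $\Delta$ separates the dark state $\chi$ from the bright state orthogonal to it, whose population we call $q$. Nothing in Eq.~(\ref{drive}) has to be matched to $N$ or $W$.

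\par
Our main result is the following. Let $v^2=\epsilon_0+\rho^{-2}$, suppose that $\Delta\ge4v^2$, and let $\tau_1=\tau(\min\{T,1/\Delta\})$. Then, for every $N$, $W$ and $T$, the exact state at time $T$ satisfies
\begin{equation}
{\cal E}+\Delta q+\frac{\langle m^2\rangle}{\rho^2}\le B\equiv E_F+\frac{\langle m^2\rangle_0}{\rho^2}+\delta ,\label{main}
\end{equation}
where
\begin{equation}
E_F=\frac12\langle|\nabla\chi_f|^2\rangle_0,\qquad
\delta=\frac{Cv^2}{\rho^2\Delta}\ln\frac{2\Delta}{v^2\tau_1}.\label{delta}
\end{equation}
Here and below $C$ denotes constants that depend only on $l$. The quantity $E_F$ is the excitation energy of the Onsager-Feynman state $\Psi_F=\Phi_0\prod_i\chi_f({\bf x}_i)$. The populations and the total angular momentum obey
\begin{equation}
\frac{\langle N_1\rangle}{N}\le2\rho^2B,\qquad (L_z-lN_2)\Psi=0,\label{pop}
\end{equation}
and for $\rho\le R$,
\begin{equation}
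B\le\frac{l^2}{R^2}\left[\ln\frac R\rho+C\right]+\delta .\label{log}
\end{equation}
Switching off the fields at $T$ leaves ${\cal E}$, the populations and $L_z$ unchanged.

\par
The conversion can therefore be brought as close to 100\% as desired, by taking $\rho/R$ small and then $\Delta$ large. In the thermodynamic limit at fixed $\epsilon_0$ and $\rho/R$, a value of $\Delta$ independent of $N$ makes $\delta$ small even compared with $1/R^2$. For a uniform cylinder of density $n_3$ and height $a$, the total energy deposited is then at most $\pi n_3al^2[\ln(R/\rho)+C]$. This is the energy of a vortex line, and it does not grow in proportion to the volume. The duration enters only through $\tau_1$. For a linear ramp $\delta$ grows as $\ln T$. If the ramp is kept fixed during the first interval $1/\Delta$, the bound is the same however slowly it is completed.

\par
To prove Eq.~(\ref{main}), write $\Psi=\prod_iU({\bf x}_i,t)\,\Phi$. The term $i\dot UU^\dagger$ cancels, and up to an overall phase $\Phi$ evolves from $\Phi_0|1\cdots1\rangle$ under
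\begin{equation}
K=\sum_i\left[\frac12({\bf p}_i+{\cal A}_i)^2+\Delta Q_i+u_i\right]+W-N\epsilon_0 .
\end{equation}
Here $Q=|2\rangle\langle2|$, so that $q=\langle Q\rangle$ in this frame. With $\sigma_z=1-2Q$, the gauge field ${\cal A}=-iU^\dagger\nabla U$ is
\begin{eqnarray}
{\cal A}&=&s{\bf A}\sigma_z+\sin\tau\,({\bf d}\,|2\rangle\langle1|+{\bf d}^*|1\rangle\langle2|),\\
{\bf A}&=&\frac{l|S|^2}{r}\,\hat\theta,\qquad {\bf d}=-i(\gamma\nabla S-S\nabla\gamma).\nonumber
\end{eqnarray}
Each Cartesian component of ${\cal A}$ is a traceless Hermitian $2\times2$ matrix whose first column is the corresponding component of $-iU^\dagger\nabla\chi$. Hence ${\cal A}^2=|\nabla\chi|^2$ and ${\cal A}^2/2+u=sw$. For a complex vector field ${\bf f}$, define
\[
X[{\bf f}]=\frac12({\bf p}\cdot{\cal F}+{\cal F}\cdot{\bf p}),\quad
{\cal F}={\bf f}\,|2\rangle\langle1|+{\bf f}^*|1\rangle\langle2| .
\]
Since $\nabla\cdot{\bf A}=0$, we obtain the exact decomposition
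\begin{eqnarray}
K&=&K_0+s\sum_iV_i+\sum_iX_i[{\bf d}\sin\tau],\label{split}\\
K_0&=&H_N-N\epsilon_0+\Delta\sum_iQ_i,\quad V=\sigma_z{\bf A}\cdot{\bf p}+w .\nonumber
\end{eqnarray}
Both $K_0$ and $V$ are independent of time. Only the last term of Eq.~(\ref{split}), which flips atoms into and out of the bright state, spoils the linearity in $s$. We follow the quantity
\begin{equation}
\Lambda=\langle K\rangle/N={\cal E}+\Delta q+\langle u\rangle ,
\end{equation}
for which $\Lambda(0)=0$ and $\dot\Lambda=\langle\dot K\rangle/N$ \cite{forms}. At time $T$ we have $u=m^2/\rho^2$, so $\Lambda(T)$ is the left side of Eq.~(\ref{main}).

\par
We first bound the coefficients. Since $Z$ is a polynomial in the Cartesian components of ${\bf x}/\rho$, direct differentiation gives, for $j=0,1,2$,
\begin{equation}
|\nabla^jS|\le C\rho^{-j},\qquad|\nabla^jm|\le C\rho^{-j}m .\label{texture}
\end{equation}
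Here $\nabla^j$ stands for any spatial derivative of order $j$. From $\gamma^2=\cos^2\tau+m^2\sin^2\tau$ we get
\[
|\nabla^j\gamma^2|\le C\rho^{-j}\gamma^2,\quad
|\partial_\tau\nabla^j\gamma^2|\le C\rho^{-j}\cos\tau\le C\rho^{-j}\gamma .
\]
The chain rule then gives $|\nabla^j\gamma|+|\partial_\tau\nabla^j\gamma|\le C\rho^{-j}$, with no loss where $\gamma$ is small. It follows that ${\bf d}$, ${\cal A}$ and their $\tau$ derivatives are bounded by $C/\rho$. Likewise $\nabla\cdot{\bf d}$, $u$ and their $\tau$ derivatives are bounded by $C/\rho^2$.

\par
Next we need a rough bound on the energy. Let $|\Phi|$ be the pointwise norm over all internal states. For any Hermitian gauge field one has the diamagnetic inequality $|\nabla_i|\Phi||\le|({\bf p}_i+{\cal A}_i)\Phi|$, and the energy of the scalar function $|\Phi|$ is at least $N\epsilon_0$. Thus no gauge field can lower the energy below $N\epsilon_0$. In particular ${\cal E}\ge0$ and $\langle K_0\rangle/N\ge\Delta q$. Applying the same fact to ${\cal A}+\lambda{\cal B}$, with ${\cal B}$ Hermitian, gives
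\[
{\cal E}+\lambda\,{\rm Re}\langle{\cal B}\cdot({\bf p}+{\cal A})\rangle+\lambda^2\langle{\cal B}^2\rangle/2\ge0
\]
for every real $\lambda$, and therefore
\begin{equation}
[{\rm Re}\langle{\cal B}\cdot({\bf p}+{\cal A})\rangle]^2\le2{\cal E}\langle{\cal B}^2\rangle .\label{dia}
\end{equation}
Now $\dot\Lambda={\rm Re}\langle\dot{\cal A}\cdot({\bf p}+{\cal A})\rangle+\langle\dot u\rangle$. Choose $C$ so that $\tilde\Lambda=\Lambda+C/\rho^2\ge{\cal E}+\Delta q+\rho^{-2}$. Equation (\ref{dia}) gives $d\tilde\Lambda/dt\le C\dot\tau\,\tilde\Lambda^{1/2}/\rho$, and $\tau$ runs only to $\pi/2$. Hence at all times
\begin{equation}
{\cal E}+\Delta q\le C/\rho^2,\qquad\|{\bf p}_1\Phi\|\le Cv .\label{rough}
\end{equation}
The second bound uses $W\ge0$, which implies $\|({\bf p}_1+{\cal A}_1)\Phi\|^2\le2(\epsilon_0+{\cal E})$.

\par
The spin-flip term is small when $q$ is small. Let $\phi_1$ and $\phi_2$ be the components of $\Phi$ with the first atom in $|1\rangle$ and $|2\rangle$, so that $\|\phi_2\|^2=q$. One integration by parts moves the derivative off $\phi_2$:
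\[
\langle X[{\bf f}]\rangle={\rm Re}\langle\phi_2|\,2{\bf f}\cdot{\bf p}_1-i\nabla\cdot{\bf f}\,|\phi_1\rangle .
\]
Its modulus is at most $\sqrt q\,(2\|{\bf f}\|_\infty\|{\bf p}_1\Phi\|+\|\nabla\cdot{\bf f}\|_\infty)$. Also $\dot q=\langle X[-i{\bf d}\sin\tau]\rangle$, because the other terms of $K$ commute with $Q$. By Eq.~(\ref{rough}) there is thus a constant $k=Cv/\rho$ such that
\begin{eqnarray}
|\langle X[{\bf d}]\rangle|+|\langle X[\partial_\tau({\bf d}\sin\tau)]\rangle|&\le&k\sqrt q,\nonumber\\
|\langle X[\partial_\tau({\bf d}/\sin\tau)]\rangle|&\le&k\sqrt q/\sin^2\tau,\label{flip}\\
|\dot q|&\le&k\sqrt q\,\sin\tau .\nonumber
\end{eqnarray}
Since $\tau$ is nondecreasing, the last line integrates to
\begin{equation}
\sqrt q\le\frac12kt\sin\tau .\label{early}
\end{equation}

\par
We can now use the linearity. In $K/s$ the operator $V$ has a constant coefficient, while the nonnegative operator $K_0$ has the nonincreasing coefficient $1/s$. The term $V$, which contains the unknown currents and densities, therefore drops out of the time derivative:
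\begin{eqnarray}
\frac{d}{dt}\frac\Lambda s&=&-\frac{\dot s}{s^2}\frac{\langle K_0\rangle}{N}
+\dot\tau\langle X[\partial_\tau({\bf d}/\sin\tau)]\rangle\nonumber\\
&\le&\dot\tau\left[-\frac{2\Delta q\cos\tau}{\sin^3\tau}+\frac{k\sqrt q}{\sin^2\tau}\right].\label{mono}
\end{eqnarray}
To find the starting value, note that $\dot\Lambda=\dot s\langle V\rangle+\dot\tau\langle X[\partial_\tau({\bf d}\sin\tau)]\rangle$. By Eqs.~(\ref{flip}) and (\ref{early}), the integral of the second term up to time $t$ is at most $k^2t(1-\cos\tau)/2$ in modulus, which is $o(s)$ as $t\to0$. The real state $\Phi_0$ carries no current, so
\begin{equation}
\lim_{t\to0}\Lambda/s=\langle V\rangle_0=\langle w\rangle_0=E_F+\langle m^2\rangle_0/\rho^2 .
\end{equation}

\par
It remains to integrate Eq.~(\ref{mono}). Put $\eta=v/\sqrt\Delta\le1/2$, and divide the ramp into three parts, of which the last two may be empty.

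(i) For $t\le\min\{T,1/\Delta\}$, drop the negative term and use Eq.~(\ref{early}). Concavity gives $t\dot\tau\le\tau\le(\pi/2)\sin\tau$, so the right side is at most $\pi k^2/4$. This part contributes at most $k^2/\Delta$.

(ii) For later times with $\tau\le\pi/2-\eta$, maximize the bracket over $\sqrt q$. The maximum is $k^2/(8\Delta\sin\tau\cos\tau)$, and its integral from $\tau_1$ is at most $(k^2/8\Delta)\ln(1/\eta\tau_1)$.

(iii) In the remaining part, $\tau\ge\pi/2-\eta$. Drop the negative term and use $\sqrt q\le C/(\rho\sqrt\Delta)$ from Eq.~(\ref{rough}). The contribution is at most $Ck\eta/(\rho\sqrt\Delta)\le Cv^2/(\rho^2\Delta)$.

The logarithm in Eq.~(\ref{delta}) exceeds both 1 and $\ln(1/\eta\tau_1)$, so the three parts add up to at most $\delta$. Since $s(T)=1$, this proves Eq.~(\ref{main}).

\par
The other two statements follow quickly. At time $T$ the laboratory $|1\rangle$ component is $m\phi_1-S^*\phi_2$. Hence $\langle N_1\rangle/N\le2\langle m^2\rangle+2q\le2\rho^2B$, because $\Delta\ge\rho^{-2}$. The operator $L_z-lN_2$ commutes with $H_N$ and with the drive, and it annihilates the initial state. This gives Eq.~(\ref{pop}). For Eq.~(\ref{log}), write $\tan\beta=|Z|$, so that $|\nabla\chi_f|^2=|\nabla\beta|^2+l^2|S|^2/r^2$. The integrals of $|\nabla\beta|^2$ and $m^2/\rho^2$ over the plane, and of $|S|^2/r^2$ over $r<\rho$, are finite and independent of $\rho$. With $n\le1/\pi R^2$ they contribute $C/R^2$. The rest of the flow energy is at most $(l^2/R^2)\ln(R/\rho)$ from $\rho<r<R$, and at most $l^2/2R^2$ from $r>R$.

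\par
The energy bound cannot be improved by much. As $T\to0$ at fixed $N$, the final state tends to $\Psi_F$, so no bound on ${\cal E}$ valid for all durations can lie below $E_F$. For any other method of preparation, apply Eq.~(\ref{dia}) in the laboratory frame with ${\cal B}=r\hat\theta$. Every state with $\langle L_z\rangle=\ell N$ in a cylinder of radius $R$ has ${\cal E}\ge\ell^2/2R^2$. For a uniform fluid, Eq.~(\ref{log}) exceeds this only by the logarithmic factor characteristic of irrotational flow.

\par
The vortex of \cite{matthews} was identified by interfering it with the atoms in its core. That signal is also fixed here. At time $T$, let $D({\bf x})$ be the normalized total density and $I({\bf x})$ the local expectation of $|1\rangle\langle2|$ per atom. Expanding in the dark and bright states gives
\begin{equation}
\int|I-mS\,D|\,d^3x\le q+\sqrt q\le2\sqrt{B/\Delta}.
\end{equation}
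For large $\Delta$ the interferogram therefore shows the phase $l\theta$ of $S$ where the two components overlap.

\par
In two cases we can determine the whole wave function. Take $w=0$ in Eq.~(\ref{drive}). All the estimates above are unchanged and now give $\Lambda(T)\le\delta$. Suppose that $|\langle V\rangle|\le k\sqrt q$, after enlarging $C$ if necessary. Then $\kappa=\langle K_0\rangle/N$ satisfies, by Eqs.~(\ref{split}) and (\ref{flip}),
\[
\kappa\le\delta+2k\sqrt q\le\delta+2k\sqrt{\kappa/\Delta}
\]
at time $T$. It follows that
\begin{equation}
\kappa\le2\delta+4k^2/\Delta\le C\delta .\label{kappa}
\end{equation}
Thus $\Phi$ is still close to the ground state, and $\Psi$ is close to $\Psi_F$.

\par
The first case is the Gross-Pitaevskii equation in an axisymmetric harmonic trap, with any common coupling $g\ge0$ and ground state $\psi_0$. The proof applies with $\langle H_N\rangle/N$ replaced by the energy functional, because the nonlinearity depends only on the total density. By axial symmetry $\phi_1$ and $\phi_2$ have angular momenta 0 and $l$. Hence $|\langle V\rangle|=l^2\langle\phi_2|\,|S|^2r^{-2}|\phi_2\rangle\le Cq/\rho^2$, and Eq.~(\ref{kappa}) holds. Let $h_0=p^2/2+V_{\rm trap}+g\psi_0^2$, with lowest eigenvalue $\mu$ and gap $\Gamma$. Convexity of the interaction energy gives $\kappa\ge\langle h_0-\mu\rangle+\Delta q$, so
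\begin{equation}
1-|\langle\chi_f\psi_0|\Psi(T)\rangle|^2\le C\delta/\min\{\Gamma,\Delta\}.
\end{equation}
The same fields, with $\Delta$ large enough, thus prepare the charge-$l$ state $\chi_f\psi_0$ for a whole range of atom numbers at once.

\par
The second case needs no mean-field approximation. Confine the atoms to $r\le R_c$, and take $l=1$, $S=re^{i\theta}/\rho$ and $m=(1-|S|^2)^{1/2}$, with $\rho>R_c$. Equation (\ref{texture}) holds in the container, with $C$ now depending on $R_c/\rho$. The gauge field is that of a rigid rotation, ${\bf A}\cdot{\bf p}=L/\rho^2$, where $L$ is the angular momentum of one atom. Since $U$ commutes with $L-Q$, the selection rule gives $\langle L\rangle=q$ in the rotated frame. Therefore
\[
|\langle V\rangle|=\frac{|q-2\langle QL\rangle|}{\rho^2}\le\frac{q+2R_c\sqrt q\,\|{\bf p}_1\Phi\|}{\rho^2},
\]
and Eq.~(\ref{kappa}) holds again. If $\Phi_0$ is nondegenerate with gap $\Gamma_N$, then $K_0$ has gap at least $\min\{\Gamma_N,\Delta\}$, and
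\begin{equation}
1-|\langle\Psi_F|\Psi(T)\rangle|^2\le CN\delta/\min\{\Gamma_N,\Delta\}.
\end{equation}
The full $N$-body fidelity tends to one as $\Delta\to\infty$, for every interaction and every duration. This vortex has a wide, filled core. In a uniform cylinder it holds up to half of the atoms, the fraction transferred in \cite{matthews}.

\par
The two states of $^{87}$Rb interact slightly differently, with three scattering lengths that are close to equally spaced \cite{hall}. Equal spacing preserves the linearity on which our argument rests. Add to the Hamiltonian the term $\sum_iY_i|2\rangle\langle2|_i$, with $Y_i=\sum_{j\ne i}\nu(|{\bf x}_i-{\bf x}_j|)$. This shifts the 1-2 and 2-2 pair potentials by $\nu$ and $2\nu$. Assume that $|Y_i|\le b\le\rho^{-2}$. A bound $b$ independent of $N$ exists, for example, when the atoms have hard cores and $\nu$ is bounded and of finite range. In the rotated frame the new term for each atom is
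\[
Y\left[Q+s|S|^2\sigma_z+\gamma\sin\tau\,(S|2\rangle\langle1|+S^*|1\rangle\langle2|)\right].
\]
The first part joins $K_0$ and leaves $\langle K_0\rangle/N\ge3\Delta q/4$. The second joins $V$. The third obeys the estimates (\ref{flip}), since $b\le v/\rho$. The whole term and its $\tau$ derivative are $O(\rho^{-2})$ per atom, so Eq.~(\ref{rough}) survives as well. Equation (\ref{main}) therefore holds with the new interaction energy of $\Psi(T)$ added on the left and that of $\Psi_F$ added on the right. In particular, $\langle N_1\rangle/N\le2\rho^2(B+2b)$.

\par
Several questions remain. We have not evaluated the constants $C$, and we report no experiment or simulation. The drive requires radially shaped light shifts and a shaped Raman coupling. A rotating beam with a microwave field, as used in \cite{matthews}, gives such a coupling only after a rotating-wave approximation, whose corrections are not included. For nearly complete conversion in a general fluid, our bounds fix the populations, the angular momentum, the relative phase and the energy. They do not fix the condensate fraction, and they could not, since they apply equally to a solid. Nor do they address the later stability of the vortex. Combining Eq.~(\ref{main}) with lower bounds on the energy of a rotating superfluid is a natural way to approach the first of these questions.

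\begin{thebibliography}{10}
\bibitem{forms}
Operators are understood as quadratic forms, with Dirichlet conditions where $W=\infty$. The drive $h$ is continuous in time, and it and its spatial gradient are bounded, so multiplication by $h$ is bounded on the form domain of $H_N$. The Dyson series in $h$ therefore converges in that domain, and the solution is continuous there. The rates of change of $\langle H_N\rangle$ and $q$ are then given by the usual commutators, which contain only first derivatives of the wave function. No derivative of $W$ occurs.
\end{thebibliography}

\end{document}
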